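\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\e{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
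\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}

\begin{document}

\title[A short proof of slow propagation of information]{A short proof of slow
propagation of information on the random XXZ quantum spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgart and Klein showed that quasi-locality of the random XXZ spin chain in a fixed
energy interval implies slow propagation of information in that interval. We give a
short proof of their theorem. The approximating observable is defined by an explicit
recursion over finitely many nested boxes, and the error is estimated with Duhamel's
formula and the pigeonhole principle. The resulting bound is linear in time.
\end{abstract}

\keywords{Many-body localization, random XXZ spin chain, quasi-locality, slow
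propagation of information}
\subjclass[2020]{82B44, 82C44, 81Q10, 47B80}

\maketitle
\tableofcontents

\section{Introduction}

In a spin chain with short range interactions, the Lieb--Robinson bound \cite{LR}
confines the evolution of a local observable, up to small errors, to a region that
grows linearly in time. Disorder is expected to make this growth logarithmic. Such slow
propagation of information is among the proposed signatures of many-body localization
(see \cite{AABS,Huv} for reviews), and the XXZ chain in a random field is one of the
few interacting models for which it has been proved.

The first results on this model concern the droplet spectrum, an interval just above
the ground state energy. Localization there is due to Beaud and Warzel \cite{BW} and to
Elgart, Klein and Stolz \cite{EKS1}, and non-spreading of information was obtained in
\cite{EKS2}. Elgart and Klein \cite{EK22} then proved localization, in a form they call
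quasi-locality, in any fixed energy interval at the bottom of the spectrum. In
\cite{EK24} they deduced slow propagation of information from it. Their recent
extension to the infinite chain \cite{EK26} takes the theorem of \cite{EK24} as an
input.

This article gives a short proof of that theorem, with a better dependence on time. Let
$H^\La$ be the Hamiltonian of the chain on a finite interval $\La$, and let
$\tau^\La_t(T)=\e^{\ii tH^\La}T\e^{-\ii tH^\La}$. The precise statement is
Theorem~\ref{thm:main}; informally, it reads as follows.

\begin{theorem*}[Slow propagation of information, informal]
Suppose that quasi-locality holds up to an energy slightly above $E$, and let $P$ be the
spectral projection of $H^\La$ onto $[0,E]$. Given an observable $T$ supported in
$[a,b]\subset\La$, a scale $\ell\in\N$ and a time $t\in\R$, there is an observable
$T_t$, supported in $[a-c_E\ell,b+c_E\ell]\cap\La$, such that
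\[
\E\norm{P\pa{\tau_t^\La(T)-T_t}P}\le
C_E\norm{T}(1+\abs t)\abs{\La}^{\xi}\e^{-\theta\ell},
\]
where $\xi$ and $\theta$ are the exponents in the quasi-locality estimate.
\end{theorem*}

We borrow two ideas from \cite[Section~3]{EK24}. Surround the support of $T$ by
concentric shells, and let $\La_j$ be the box whose boundary runs through the middle of
the $j$-th shell. First, a state of low energy cannot have particles (down spins) in
many shells. Second, the dynamics decouples across an empty shell. Hence, between low
energy states in which the $j$-th shell is empty, $\tau^\La_t(T)$ may be replaced by the
local observable $\tau^{\La_j}_t(T)$.

The difficulty is that $j$ depends on the states, while $T_t$ must not. In \cite{EK24}
the observable $T$ is split according to the first empty shell. The projections that
perform the splitting then evolve along with $T$, and their evolution has to be
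localized in turn. This is done by an induction on the energy, with a strengthened
induction hypothesis, and each step costs a power of $t$.

We do not split $T$. Instead we set
\begin{equation}\label{eq:intro}
T^{(0)}=T,\qquad
T^{(j)}=T^{(j-1)}+P_j\pa{\tau_t^{\La_j}(T)-T^{(j-1)}}P_j,
\end{equation}
where $P_j$ is a low energy spectral projection of $H^{\La_j}$. The $j$-th correction
makes the approximation accurate on states in which the $j$-th shell is empty. It also
preserves what the earlier steps achieved. Indeed, the correction is itself the error of
$T^{(j-1)}$ for the chain on $\La_j$, so it is already negligible on states in which an
earlier shell is empty. After a number of steps that depends only on $E$, all low
energy states are covered. The recursion is similar in spirit to the subtraction of
subcluster contributions in linked-cluster expansions of effective operators
\cite{KSU,MW}, although no result on such expansions is used.

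The only result we quote is the quasi-locality bound for functions of the Hamiltonian,
which is the hypothesis of the theorem. The induction on the energy disappears, and so
do the other tools of \cite{EK24}: fractional moments of the resolvent, the
Helffer--Sj\"ostrand formula, Combes--Thomas estimates for auxiliary Hamiltonians, and
spectral estimates in sectors with many particles.

Section~\ref{sec:model} describes the model and the quasi-locality bound, and states
the main result. Section~\ref{sec:key} contains direct proofs of the two facts about
shells mentioned above. The recursion \eqref{eq:intro} is analyzed in
Section~\ref{sec:proof}.

We write $C_q$ for a finite constant whose value may differ between occurrences. It
depends only on the energy parameter $q$ and on $\mu$, $\Delta_0$, $\lambda_0$, all of
which are introduced below.

\section{The model, localization, and the main result}\label{sec:model}

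\subsection{Model description}

For a finite set $\La\subset\Z$ let $\cH_\La=\bigotimes_{x\in\La}\C^2$. An observable
$T$ on $\cH_A$, with $A\subset\La$, is identified with $T\otimes I$ on $\cH_\La$ and is
said to be supported in $A$. We denote by $\sigma_x^z$ and $\sigma_x^\pm$ the third
Pauli matrix and the ladder operators at the site $x$. A down spin is called a particle,
and $\cN_x=\frac12(I-\sigma_x^z)$ projects onto the states with a particle at $x$. The
canonical basis of $\cH_\La$ consists of the vectors $\phi_M$, $M\subset\La$, with
particles exactly at the sites of $M$.

The random XXZ Hamiltonian on $\La$ is
\begin{equation}\label{eq:H}
\begin{aligned}
H^\La&=\sum_{\set{x,x+1}\subset\La}h_{x,x+1}+\sum_{x\in\La}(1+\lambda\omega_x)\cN_x,\\
h_{x,x+1}&=-\cN_x\cN_{x+1}
-\tfrac1{2\Delta}\pa{\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+}.
\end{aligned}
\end{equation}
Here $\Delta>1$ and $\lambda>0$, and the $\omega_x$, $x\in\Z$, are independent random
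variables with a common distribution $\mu$. We assume that $\mu$ has a bounded density
$\rho$ and that $\set{0,1}\subset\operatorname{supp}\mu\subset[0,1]$. Note that
$\norm{h_{x,x+1}}=1$, and that $h_{x,x+1}$ annihilates the states with no particle at
$x$ or $x+1$.

The operators
\[
\cW^\La=\sum_{x\in\La}\cN_x-\sum_{\set{x,x+1}\subset\La}\cN_x\cN_{x+1}
\qtx{and} V^\La=\sum_{x\in\La}\omega_x\cN_x
\]
are diagonal in the canonical basis. The eigenvalue of $\cW^\La$ on $\phi_M$ is the
number of clusters (connected components) of $M$. The operator
$\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+$ is bounded above by the projection
onto the states with opposite spins at $x$ and $x+1$. Each cluster accounts for at most
two such bonds, so these operators add up to at most $2\cW^\La$. This gives the standard
bound
\begin{equation}\label{eq:lower}
H^\La\ge\delta\,\cW^\La+\lambda V^\La\ge0,\qtx{where}\delta=1-\tfrac1\Delta .
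\end{equation}

\subsection{Localization as quasi-locality}

For a finite set $S\subset\Z$ let
\[
P_+^S=\prod_{x\in S}(I-\cN_x)\qtx{and}P_-^S=I-P_+^S ,
\]
with $P_+^\emptyset=I$. These project onto the states in which $S$ is empty and
occupied, respectively. For $J\subset\R$, let $B_1(J)$ be the set of Borel functions
$f\colon\R\to\C$ with $\abs f\le\chi_J$. We fix $\Delta_0>1$ and $\lambda_0>0$ once and
for all. The next result is \cite[Corollary~2.6]{EK22}, in the form stated in
\cite[Theorem~2.2(ii)]{EK24}.

\begin{theorem}[Quasi-locality]\label{thm:ql}
For every $R\ge0$ there are constants $\gamma_R,F_R,\tilde\xi_R,\tilde\theta_R>0$ with
the following property. Suppose that
\begin{equation}\label{eq:param}
\Delta\ge\Delta_0,\qquad\lambda\ge\lambda_0,\qquad\lambda\Delta^2\ge\gamma_R .
\end{equation}
Then, for every finite interval $\La\subset\Z$ and all $A\subset B\subset\La$ with $A$
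an interval,
\begin{equation}\label{eq:ql}
\E\Big(\sup_{f\in B_1((-\infty,R\delta])}\norm{P_-^Af(H^\La)P_+^B}\Big)
\le F_R\abs{\La}^{\tilde\xi_R}\e^{-\tilde\theta_R\dist(A,\La\setminus B)} .
\end{equation}
\end{theorem}

\subsection{Slow propagation of information}

We keep the conventions of \cite{EK24}. For $q\in\frac12\N$ let
\[
I_{\le q}=\left(-\infty,(q+\tfrac34)\delta\right],\qquad
\check I_{\le q}=\left(-\infty,(q+\tfrac78)\delta\right],\qquad
P^\La_{I_{\le q}}=\chi_{I_{\le q}}(H^\La).
\]
We also write $[\cX]^\La_s=\set{x\in\La:\dist(x,\cX)\le s}$ and
$\langle t\rangle=(1+t^2)^{1/2}$.

\begin{definition}
Condition $\cL_q$ means that \eqref{eq:param} holds with $R=q+\frac78$. The
corresponding exponents in \eqref{eq:ql} are denoted by $\xi_q=\tilde\xi_{q+\frac78}$
and $\theta_q=\tilde\theta_{q+\frac78}$.
\end{definition}

\begin{theorem}[Slow propagation of information]\label{thm:main}
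Let $q\in\frac12\N$ and $p\in\set{q,q+\frac12}$, and assume Condition $\cL_p$. Put
$k=\lceil q\rceil$ and $\kappa_q=(2k+1)(4k+7)$. Let $\La\subset\Z$ be a finite interval,
$\ell\in\N$ and $t\in\R$, and let $T$ be an observable supported in an interval
$\cX\subset\La$, with $\norm T\le1$. Then there is a random observable $T_t$, supported
in $[\cX]^\La_{\kappa_q\ell}$, such that
\begin{equation}\label{eq:main}
\E\norm{P^\La_{I_{\le q}}\pa{\tau^\La_t(T)-T_t}P^\La_{I_{\le q}}}
\le C_q\langle t\rangle\abs{\La}^{\xi_p}\e^{-\theta_p\ell}.
\end{equation}
Moreover, $\norm{T_t}\le4^{k+1}$, and $T_t$ depends on $\La$ and $\omega$ only through
the set $[\cX]^\La_{\kappa_q\ell}$ and the restriction of $\omega$ to it.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. To recover the main theorem of
\cite{EK24}, define $\beta_0=0$ and $\beta_q=\beta_{q-\frac12}+9\lceil q\rceil+13$ for
$q\in\frac12\N$.

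\begin{corollary}[{\cite[Theorem~2.6]{EK24}}]\label{cor:EK}
Let $q\in\frac12\N$ and assume Condition $\cL_{q+\frac12}$. For $\La$, $\ell$, $t$,
$\cX$ and $T$ as in Theorem~\ref{thm:main}, there is an observable $T_t$, supported in
$[\cX]^\La_{(13+\beta_{q+\frac12})\ell}$, such that
\[
\E\norm{P^\La_{I_{\le q}}\pa{\tau^\La_t(T)-T_t}P^\La_{I_{\le q}}}
\le C_q\langle t\rangle^{2q+4}\abs{\La}^{\xi_{q+\frac12}}\e^{-\theta_{q+\frac12}\ell}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $p=q+\frac12$. Since $q+\frac12\ge k$ and
$\beta_k=2\sum_{s=1}^k(9s+13)=9k^2+35k$, we have
$\kappa_q=8k^2+18k+7\le13+\beta_{q+\frac12}$.
\end{proof}

\begin{remark}
Besides lowering the power of $\langle t\rangle$ from $2q+4$ to $1$,
Theorem~\ref{thm:main} requires only Condition $\cL_q$. It also treats all
$\Delta_0>1$ at once, whereas the proof in \cite{EK24} is written for $\Delta_0>9$. A
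bound on $\norm{T_t}$ and the independence of $T_t$ from $\La$ are needed in
\cite{EK26}, where they are extracted from the proof in \cite{EK24}. Here they can be
read off from \eqref{eq:intro}.
\end{remark}

\section{Key proof ingredients}\label{sec:key}

From now on $q,p,k,\La,\ell,t,\cX$ and $T$ are as in Theorem~\ref{thm:main}.

\subsection{Preliminaries}

Let $N=2k+1$ and $L=(2N+5)\ell$, so that $NL=\kappa_q\ell$. We use the nested intervals
\[
\La_j=[\cX]^\La_{jL}\quad(1\le j\le N),\qquad\La_{N+1}=\La .
\]
To these we assign energies that decrease as the intervals grow:
\[
E_j=(q+\tfrac34)\delta+(N+1-j)\eta\quad(1\le j\le N+1),
\qtx{where}\eta=\frac{\delta}{8N}.
\]
All the $E_j$ lie in $\check I_{\le q}$, and $\eta^{-1}\le C_q$ because
$\delta\ge1-\Delta_0^{-1}$. We abbreviate
\[
H_j=H^{\La_j},\qquad\tau^j_t=\tau^{\La_j}_t,\qquad P_j=\chi_{(-\infty,E_j]}(H_j),
\qquad P=P_{N+1}=P^\La_{I_{\le q}} .
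\]

Let $d(x)=\dist(x,\cX)$. For $1\le i\le N$ and $1\le r\le N+2$, define the shells and
their vacuum projections by
\[
S_{i,r}=\set{x\in\La:\abs{d(x)-iL}\le r\ell}\qtx{and}Z_{i,r}=P_+^{S_{i,r}} .
\]
Each $S_{i,r}$ is a union of at most two intervals (it may be empty), and it is
contained in $\La_m$ for every $m>i$. The projections $Z_{i,r}$ commute with one
another, and $Z_{i,r+1}\le Z_{i,r}$.

\subsection{Consequences of quasi-locality}

Quasi-locality enters the proof only through the random variable
\begin{equation}\label{eq:eps}
\eps=\max_{\substack{1\le i<m\le N+1\\1\le r\le N+1}}\
\sup_{f\in B_1(\check I_{\le q})}\norm{(I-Z_{i,r})f(H_m)Z_{i,r+1}} .
\end{equation}

\begin{lemma}\label{lem:eps}
We have $\E\,\eps\le C_q\abs{\La}^{\xi_p}\e^{-\theta_p\ell}$.
\end{lemma}

\begin{proof}
Fix $i,m,r$ and write $S_{i,r}=A\cup A'$, where $A$ and $A'$ are intervals or empty.
Then $I-Z_{i,r}=P_-^A+P_+^AP_-^{A'}$, and both $A$ and $A'$ are at distance greater than
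$\ell$ from $\La_m\setminus S_{i,r+1}$. Apply \eqref{eq:ql} on the interval $\La_m$, with
$R=p+\frac78$ and $B=S_{i,r+1}$, to each of them. Finally, sum over the at most
$(N+1)^3$ triples $(i,m,r)$.
\end{proof}

The next lemma says that a low energy state occupies at most $k$ shells. It plays the
role of \cite[Lemma~3.2]{EK24}.

\begin{lemma}\label{lem:count}
There is an event $\cG$, with $\P(\cG^c)\le C_q\e^{-\theta_p\ell}$, on which
\begin{equation}\label{eq:count}
\Big\|P\prod_{i\in J}(I-Z_{i,N+1})\Big\|\le C_q\,\eps
\qtx{for all}J\subset\set{1,\dots,N}\text{ with }\abs J\ge k+1 .
\end{equation}
\end{lemma}

\begin{proof}
For $1\le i<N$, the set $\set{x\in\Z:(N+2)\ell<d(x)-iL\le(N+3)\ell}$ consists of two
intervals of $\ell$ sites each, which we call gaps. Let $\cG$ be the event that
$\lambda\sum_{x\in G}\omega_x\ge k+1$ for each of the $2(N-1)$ gaps $G$. The simplex
$\set{u\in[0,\infty)^\ell:u_1+\dots+u_\ell<a}$ has volume $a^\ell/\ell!$. Hence, with
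$c=\norm{\rho}_\infty(k+1)/\lambda_0$,
\[
\P(\cG^c)\le2N\frac{c^\ell}{\ell!}\le2N\exp\big(c\,\e^{\theta_p}\big)\,\e^{-\theta_p\ell}.
\]

Suppose that $\cG$ occurs. It suffices to consider $\abs J=k+1$. Set
\[
Q=\prod_{i\in J}(I-Z_{i,N+1})\qtx{and}\widetilde Q=\prod_{i\in J}(I-Z_{i,N+2}).
\]
If $\widetilde Q\phi_M\ne0$, then $M$ meets $S_{i,N+2}$ for every $i\in J$. So either $M$
has at least $k+1$ clusters, or one of its clusters meets two of these shells and
therefore contains a gap. In both cases the eigenvalue of
$\delta\cW^\La+\lambda V^\La$ on $\phi_M$ is at least $(k+1)\delta$. By
\eqref{eq:lower} we conclude that $H^\La\ge(k+1)\delta\,\widetilde Q$. Since
$PH^\La P\le(k+\frac34)\delta$, it follows that
\[
\big\|\widetilde QP\big\|=\big\|P\widetilde QP\big\|^{1/2}
\le\Big(1-\frac1{4(k+1)}\Big)^{1/2}\le1-\frac1{8(k+1)} .
\]
Taking adjoints in \eqref{eq:eps}, with $m=N+1$, gives $\norm{Z_{i,N+2}PQ}\le\eps$ for
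$i\in J$. As $I-\widetilde Q\le\sum_{i\in J}Z_{i,N+2}$, this yields
$\|(I-\widetilde Q)PQ\|\le\sqrt{k+1}\,\eps$. Therefore
\[
\norm{PQ}\le\big\|\widetilde QP\big\|\norm{PQ}+\big\|(I-\widetilde Q)PQ\big\|
\le\Big(1-\frac1{8(k+1)}\Big)\norm{PQ}+\sqrt{k+1}\,\eps ,
\]
that is, $\norm{PQ}\le8(k+1)^{3/2}\eps$.
\end{proof}

\subsection{Decoupling}

On low energy states in which the $j$-th shell is empty, the observable $T$ evolves as
it would in $\La_j$, and the energy contained in $\La_j$ is low as well. The first
statement is a variant of \cite[Lemma~3.6]{EK24}. The second is proved with the
classical semigroup formula for the Sylvester equation (see
\cite[Section~VII.2]{Bha}).

\begin{lemma}\label{lem:dec}
Let $1\le j<m\le N+1$ and $U=P_mZ_{j,2}$. Then
\begin{align}
\norm{U^*\pa{\tau^m_t(T)-\tau^j_t(T)}U}&\le4\abs t\eps,\label{eq:dec1}\\
\norm{(I-P_j)U}&\le2\eta^{-1}\eps.\label{eq:dec2}
\end{align}
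\end{lemma}

\begin{proof}
Let $H'=H_j+H^{\La_m\setminus\La_j}$. The difference $\Gamma=H_m-H'$ is the sum of
$h_{x,x+1}$ over the at most two bonds that join $\La_j$ to $\La_m\setminus\La_j$. The
endpoints of these bonds lie in $S_{j,1}$, so $\norm\Gamma\le2$ and
$\Gamma=\Gamma(I-Z_{j,1})$. Thus \eqref{eq:eps} gives
\begin{equation}\label{eq:Gamma}
\norm{\Gamma f(H_m)U}\le2\eps\qtx{whenever}\abs f\le1\text{ on }(-\infty,E_m].
\end{equation}

By Duhamel's formula and \eqref{eq:Gamma},
\[
\norm{\e^{-\ii tH_m}U-\e^{-\ii tH'}U}
=\Big\|\int_0^t\e^{\ii sH'}\,\Gamma\,\e^{-\ii sH_m}U\,ds\Big\|\le2\abs t\eps .
\]
Since $T$ is supported in $\La_j$, we have $\tau^j_t(T)=\e^{\ii tH'}T\e^{-\ii tH'}$, and
\eqref{eq:dec1} follows.

For \eqref{eq:dec2} we argue in the same way in imaginary time. The operator
$H^{\La_m\setminus\La_j}$ is nonnegative and commutes with $H_j$, and
$E_j\ge E_m+\eta$. Hence $\|(I-P_j)\e^{-s(H'-E_m)}\|\le\e^{-s\eta}$ for $s\ge0$.
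Consequently, the function
\[
g(s)=(I-P_j)\,\e^{-s(H'-E_m)}\,\e^{s(H_m-E_m)}U
\]
tends to $0$ as $s\to\infty$, and by \eqref{eq:Gamma}
\[
\norm{g'(s)}=\norm{(I-P_j)\,\e^{-s(H'-E_m)}\,\Gamma\,\e^{s(H_m-E_m)}U}
\le2\eps\,\e^{-s\eta}.
\]
Integrating over $[0,\infty)$ gives $\norm{(I-P_j)U}=\norm{g(0)}\le2\eta^{-1}\eps$.
\end{proof}

\section{Proof of slow propagation of information}\label{sec:proof}

Define $T^{(0)},\dots,T^{(N)}$ by \eqref{eq:intro}, and set $T_t=T^{(N)}$. By induction,
$T^{(j)}$ is supported in $\La_j$ for $j\ge1$, and $1+\|T^{(j)}\|\le2^{j+1}$. The
construction involves only $T$ and $H_1,\dots,H_N$. So $T_t$ has the support, the norm
bound, and the dependence on $\La$ and $\omega$ claimed in Theorem~\ref{thm:main}. It
remains to prove \eqref{eq:main}.

We keep track of the error of $T^{(j)}$ in all the larger intervals simultaneously. For
$0\le j<m\le N+1$ let
\[
D_{j,m}=P_m\pa{\tau^m_t(T)-T^{(j)}}P_m,\qtx{so that}\norm{D_{j,m}}\le2^{j+1}.
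\]
In this notation \eqref{eq:intro} reads $T^{(j)}=T^{(j-1)}+D_{j-1,j}$. Hence
\begin{equation}\label{eq:rec}
D_{j,m}=D_{j-1,m}-P_mD_{j-1,j}P_m\qtx{for}1\le j<m\le N+1 .
\end{equation}
The following lemma shows that $D_{j,m}$ is small as soon as one of the first $j$ shells
is empty.

\begin{lemma}\label{lem:rec}
For $1\le i\le j<m\le N+1$ we have
\begin{equation}\label{eq:claim}
\norm{Z_{i,j+1}D_{j,m}Z_{i,j+1}}\le C_q\langle t\rangle\eps .
\end{equation}
\end{lemma}

\begin{proof}
For $1\le j\le N$, let $a_j$ be the maximum of the left hand side of \eqref{eq:claim}
over $i$ and $m$, and let $a_0=0$.

Suppose first that $i=j$. With $X=\tau^j_t(T)-T^{(j-1)}$ we have $\norm X\le2^j$ and
$T^{(j)}=T^{(j-1)}+P_jXP_j$, so
\[
\tau^m_t(T)-T^{(j)}=\pa{\tau^m_t(T)-\tau^j_t(T)}+(I-P_j)X+P_jX(I-P_j).
\]
Multiply by $U^*$ on the left and by $U=P_mZ_{j,2}$ on the right. Since
$Z_{j,j+1}\le Z_{j,2}$, Lemma~\ref{lem:dec} gives
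\[
\norm{Z_{j,j+1}D_{j,m}Z_{j,j+1}}\le4\abs t\eps+2^{j+2}\eta^{-1}\eps .
\]

Now suppose that $i<j$. We estimate the two terms in \eqref{eq:rec} separately. For the
first, $Z_{i,j+1}\le Z_{i,j}$ gives $\norm{Z_{i,j+1}D_{j-1,m}Z_{i,j+1}}\le a_{j-1}$. For
the second, let $W=P_mZ_{i,j+1}$. Then $\norm{W-Z_{i,j}W}\le\eps$ by \eqref{eq:eps}, and
therefore
\[
\norm{W^*D_{j-1,j}W}\le\norm{Z_{i,j}D_{j-1,j}Z_{i,j}}+2\eps\norm{D_{j-1,j}}
\le a_{j-1}+2^{j+1}\eps .
\]

In both cases the bound is at most $2a_{j-1}+C_q\langle t\rangle\eps$. Thus
$a_j\le2a_{j-1}+C_q\langle t\rangle\eps$ for $1\le j\le N=2k+1$, which implies
\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to estimate $D=D_{N,N+1}=P\pa{\tau^\La_t(T)-T_t}P$. Write $Z_i=Z_{i,N+1}$, and
for $J\subset\set{1,\dots,N}$ let
\[
\Pi_J=\prod_{i\in J}(I-Z_i)\prod_{i\notin J}Z_i
\]
be the projection onto the states that occupy exactly the shells indexed by $J$. These
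projections add up to $I$, so $D=\sum_{J,K}\Pi_JD\,\Pi_K$, a sum of $4^N$ terms.

Suppose that the event $\cG$ of Lemma~\ref{lem:count} occurs. If $\abs J\ge k+1$ or
$\abs K\ge k+1$, then $D=PDP$ and \eqref{eq:count} give
\[
\norm{\Pi_JD\,\Pi_K}\le\norm{\Pi_JP}\norm D\norm{P\,\Pi_K}\le C_q\eps .
\]
Otherwise $\abs{J\cup K}\le2k<N$, so there is an index $i\notin J\cup K$. In this case
Lemma~\ref{lem:rec}, with $j=N$ and $m=N+1$, gives
\[
\norm{\Pi_JD\,\Pi_K}\le\norm{Z_iDZ_i}\le C_q\langle t\rangle\eps .
\]
On $\cG^c$ we use $\norm D\le2^{N+1}$. Altogether,
\[
\norm D\le C_q\pa{\langle t\rangle\eps+\chi_{\cG^c}}.
\]
Taking the expectation and using Lemmas~\ref{lem:eps} and~\ref{lem:count}, we obtain
\eqref{eq:main}.
\end{proof}

\end{document}
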